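# Nested Clouds: Planar Separators in Linear Time and $O(n^{1/2+\varepsilon})$ Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammer, Kammer and Meintrup coarsen an $n$-vertex graph in $O(n)$ time and $O(n)$ bits. From the coarse graph they obtain balanced separators of size $O(\sqrt{n\log n})$ in planar graphs and $O(n^{2/3+\varepsilon})$ in $H$-minor-free graphs. We keep the linear running time, reach the optimal size $O(\sqrt n)$, and lower the space by a polynomial factor.

For planar graphs, given without an embedding, we use $O(n^{1/2+\varepsilon})$ bits for any fixed $\varepsilon>0$. The same bound holds for every class that excludes an apex graph. For arbitrary $H$-minor-free graphs we use $O(n^{3/4+\varepsilon})$ bits. The bounds on time, space and size hold in the worst case. Randomness only selects start vertices, and the output is balanced with probability at least $1-2^{-\sqrt n}$. The algorithms are deterministic on connected graphs of bounded degree and on connected embedded planar graphs. With $\beta n$ bits, for any fixed $\beta>0$, they are deterministic on all $H$-minor-free graphs.

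## 1 Introduction

A graph can be small enough to read and still be too large to annotate. Most linear-time graph algorithms keep a word per vertex, and their space-efficient versions keep a few bits per vertex. With less memory than that, a search cannot even record which vertices it has visited. Algorithms in this range usually recompute what they forget and accept a large polynomial running time.

Balanced separators are a basic tool for breaking a large graph into manageable parts. Planar graphs have separators of size $O(\sqrt n)$, which can be found in linear time [18]. The same size bound holds for $H$-minor-free graphs [2], where linear time was achieved only recently by Bonnet et al. [6]; see also Le and Spalding-Jamieson [17]. These algorithms use a linear number of words.

Hammer, Kammer and Meintrup [13] reduced the space to $O(n)$ bits at the price of larger separators. They partition the graph into small connected sets called *clouds* and work with the minor obtained by contracting them. Later work on searching succinctly encoded planar graphs [8, 20] builds on their construction and also uses $\Theta(n)$ bits in total. At the other extreme, $\widetilde O(\sqrt n)$ bits suffice for planar separators if polynomial time is allowed [3, 14], and likewise for embedded graphs of bounded genus [12].

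We show that linear time and almost this small space can be had together. To our knowledge, no linear-time separator algorithm with $o(n)$ bits was known, even for planar graphs.

| Graph class | Size | Time | Bits | Source |
|---|---|---|---|---|
| planar; $H$-minor-free | $O(\sqrt n)$ | $O(n)$ | $O(n\log n)$ | [18]; [6] |
| planar | $O(\sqrt n)$ | polynomial | $\widetilde O(\sqrt n)$ | [3, 14] |
| planar | $O(\sqrt{n\log n})$ | $O(n)$ | $O(n)$ | [13] |
| $H$-minor-free | $O(n^{2/3+\varepsilon})$ | $O(n)$ | $O(n)$ | [13] |
| planar, apex-minor-free | $O(\sqrt n)$ | $O(n)$ | $O(n^{1/2+\varepsilon})$ | Theorem 15, randomized |
| $H$-minor-free | $O(\sqrt n)$ | $O(n)$ | $O(n^{3/4+\varepsilon})$ | Theorem 16, randomized |

Our clouds are nested. A cloud of one level is grown from clouds of the level below, and only its boundary is remembered. If a cloud grows too large before its boundary becomes small, we give it up and move a few of its vertices into the separator. The central lemma shows that all abandoned clouds together have linear size, although they may overlap. The successful clouds list the graph in an order in which every prefix has a small boundary. We coarsen the graph along this order and separate the coarse graph.

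Several ingredients come from earlier work. Clouds, and the merging of pieces with equal neighborhoods into meta nodes, follow [13]. Region growing, its hierarchical form, and clusters with a surrounding margin are classical [1, 4]. Lemma 2 is a variant of the almost-embeddings of Korhonen and Lokshtanov [16]. Lemma 10 adapts the reweighting method of [6, 17] to node costs, and Lemma 12 splits regions in the manner of Frederickson [11]. Finding path separators by contracting heavy paths and computing a tree decomposition appears in Włodarczyk [21, Section 2.2]. The union bound for the start vertices is in the spirit of Feige and Mahdian [9].

Section 2 collects the tools we need, and Section 3 bounds the number of abandoned searches. Sections 4 and 5 describe the nested clouds and the coarsening. Section 6 treats planar and apex-minor-free graphs. Section 7 treats all $H$-minor-free graphs and gives the deterministic variants.

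## 2 Background

We use a word RAM with words of $\Theta(\log n)$ bits. The input is a simple graph $G$ with $n$ vertices, given by read-only adjacency arrays. It excludes a fixed graph $H$ as a minor and need not be connected. Only working memory is counted.

For fixed $\alpha\in(0,1)$, an *$\alpha$-separator* is a set $S$ such that every component of $G-S$ has at most $\alpha n$ vertices. Hidden constants may depend on $H$, $\alpha$ and $\varepsilon$, and we assume that $n$ is large. The *volume* of a vertex set $X$ is $\operatorname{vol}(X)=\sum_{v\in X}(1+\deg v)$. We write $N(X)$ for the set of its neighbors outside $X$.

Throughout, $g=\lceil n^\delta\rceil$ for a small constant $\delta>0$ that depends on $\varepsilon$. The exponent in $\operatorname{polylog} n$ may depend on $\delta$, but the exponent in $g^{O(1)}$ never does. Dictionaries are tries of fan-out $g$. They handle keys of $O(\log n)$ bits deterministically in constant time, with $O(g)$ words per key.

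We use three known facts. An *apex graph* is a graph that becomes planar after deleting one vertex. Planar graphs and graphs of bounded genus exclude an apex graph.

**Fact A** (Mader [19])**.** There is an integer $d=d(H)\ge1$ such that every $k$-vertex graph with more than $dk$ edges contains a subdivision of $K_{|V(H)|}$ in which every subdivided edge has length at least three. In particular, $k$-vertex $H$-minor-free graphs have at most $dk$ edges.

**Fact B** (Klein, Plotkin and Rao [15])**.** To *chop* a connected graph with width $\rho$, choose any root and any offset, and cut its breadth-first layers into groups of $\rho$ consecutive layers. Start with an $H$-minor-free graph and chop all current components for a suitable constant number of rounds. Then any two vertices of a final component have distance $O(\rho)$ in the original graph.

**Fact C** ([7, 10])**.** If $H$ is an apex graph, then $H$-minor-free graphs of radius $r\ge1$ have treewidth $O(r)$. For any $N$-vertex graph of treewidth at most $k$, a tree decomposition of width $O(k^2)$ can be computed in $O(k^7N\log N)$ time.

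The next two lemmas are consequences of Fact A.

**Lemma 1.** *Let $F$ be $H$-minor-free and $X\subseteq V(F)$. The components $K$ of $F-X$ satisfy $\sum_K\max(0,|N(K)|-d)\le d|X|$, and they have $O(|X|+1)$ distinct neighborhoods.*

*Proof.* Contract the components with more than $d$ neighbors. If there are $k$ of them, their degrees sum to at most $d(|X|+k)$. This proves the first claim.

For the second, process the components in turn. Whenever one has two nonadjacent neighbors, use it to add an edge between them. The resulting graph on $X$ is a minor of $F$, so this happens at most $d|X|$ times. All other neighborhoods are cliques of that graph. It is $2d$-degenerate and therefore has $O(|X|+1)$ cliques. ∎

**Lemma 2.** *Let $F$ be $H$-minor-free. Suppose that each edge $e$ of a graph $D$ is assigned a path $P_e$ in $F$, and that two paths intersect exactly if their edges share an end. Then $|E(D)|\le d|V(D)|$.*

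*Proof.* Otherwise take the subdivision of Fact A in $D$. For each branch vertex, unite the paths of the subdivision edges at it. These sets are connected and pairwise disjoint. For each subdivided edge, unite the paths of its inner edges. This union is connected, meets the sets of its two ends, and avoids all other sets and unions. Hence $F$ has a $K_{|V(H)|}$ minor, a contradiction. ∎

## 3 Counting Abandoned Searches

An abandoned search leaves a rooted tree $T$. We delete a subtree $Z$ that contains the root. The *leg* of a vertex $x\in T$ is the tree path from the root to $x$, and its *tail* is the part of the leg outside $Z$. The following lemma says that if no single later leg can cut many earlier tails, then the trees have constant overlap on average.

**Lemma 3.** *There is a constant $\gamma\in(0,1)$ such that the following holds for all sufficiently large integers $M$. Let $T_1,\dots,T_m$ be rooted trees of volume at least $M$ in an $H$-minor-free graph of volume $N$. Let $Z_i$ be a subtree of $T_i$ containing its root. Suppose that, for all $i<j$,*

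1. *$T_j$ avoids $Z_i$, and*
2. *for each leg $P$ of $T_j$, the vertices of $T_i$ whose tails meet $P$ have volume at most $\gamma M$.*

*Then $m\le 4dN/M$.*

*Proof.* Put $K=2d$, $c=16K^2(d+3)$, $\gamma=1/(2c^4)$ and $p=c/M\le 1/2$. Suppose that $mM>2KN$.

Place $\operatorname{vol}(v)$ units on each vertex $v$, and let every tree pick $M$ of the units on its vertices. For each unit, split the trees that picked it into groups of size $K$, discarding fewer than $K$ trees. A unit together with one of its groups is a *slot*. There are at least $(mM-KN)/K\ge mM/(2K)$ slots.

*Many legs intersect.* Select each slot independently with probability $p$, and let $\sigma$ be the number selected. Form the bipartite graph $D$ that joins each selected slot to its $K$ trees. Assign to each edge the leg of its unit in its tree. Legs of edges with a common end intersect.

A *clash* is a pair of edges without a common end whose legs intersect. Take a maximal family of pairwise disjoint clashes, of size $\mu$. After removing its edges, Lemma 2 applies and gives $K\sigma-2\mu\le d(m+\sigma)$. Since $\mathbb E\sigma\ge cm/(2K)$, we get $\mathbb E\mu\ge cm/16$.

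*Thinning.* Each selected slot now keeps one of its $K$ legs, uniformly and independently. A tree that keeps more than $2c^2$ legs drops all of them. The number of legs kept by a tree is binomial with mean at most $c$. So the expected number it drops is at most $(c^2+c)/(2c^2)\le1$. Thus, in expectation, at least $cm/(16K^2)-m$ clashes of the family retain both legs.

*Building a minor.* For $i=m,\dots,1$, follow each remaining leg of $T_i$ from the root, and stop just before it first enters a set $B_j$ with $j>i$. If this happens, the leg is *blocked* by $B_j$. Let $B_i$ consist of the root and the initial segments obtained. By condition 1, the sets $B_i$ are disjoint and connected, and a leg can be blocked only in its tail.

Every retained clash contains a blocked leg. At most $dm$ pairs of the sets $B_i$ are adjacent. Hence the number of blocked legs is at most $dm+q$, where $q$ counts the pairs of legs of one tree that are blocked by the same set.

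To bound $q$, fix $i$ and condition on which slots keep a leg in which of the trees $T_{i+1},\dots,T_m$. This determines all $B_j$ with $j>i$. Each other slot of $T_i$ keeps its leg in $T_i$ independently, with probability at most $(p/K)/(1-p)\le p$. Let $n_j$ count the units picked by $T_i$ whose legs would be blocked by $B_j$. Then $\sum_j n_j\le M$. Since $B_j$ is covered by $2c^2$ legs, condition 2 gives $n_j\le 2c^2\gamma M$. The expected contribution of $T_i$ to $q$ is therefore at most $p^2\sum_j n_j^2\le 2c^4\gamma=1$.

Altogether $cm/(16K^2)-m\le dm+m$, which contradicts the choice of $c$. ∎

For shallow trees there is an easy way to satisfy condition 2.

**Observation 4.** *Suppose that the trees have volume $O(M)$ and that all legs have at most $R$ vertices. Let $Z_i$ consist of the vertices whose subtrees in $T_i$ have volume greater than $\gamma M/R$. Then $|Z_i|=O(R^2)$, and condition 2 holds.*

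Indeed, $Z_i$ has $O(R)$ vertices at each depth, and each vertex lies on the tails of a set of volume at most $\gamma M/R$.

A first application is a rough division of graphs that fit into memory.

**Corollary 5.** *Let $F$ be an $H$-minor-free graph of volume $N$, and let $k\ge2$. In $O(N)$ time and words we can find a set $X$ of $O(N/k)$ vertices such that every component of $F-X$ has volume $O(k^4)$.*

*Proof.* Let $M$ be a large constant times $k^4$, and put all vertices of volume at least $M$ into $X$. Repeatedly start a breadth-first search among the unfinished vertices outside $X$, and stop it in one of two cases.

- A completed layer, possibly empty, has at most a $1/k$ fraction of the volume found. Put this layer into $X$ and declare the earlier layers finished.
- The volume found reaches $M$. The search tree then has depth $O(k\log k)$. Put the $O(k^3)$ vertices given by Observation 4 into $X$.

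Searches of the first kind are disjoint. By Lemma 3 there are $O(N/M)$ searches of the second kind. The bounds on time and on $|X|$ follow. ∎

## 4 A Framework of Nested Clouds

Fix an integer $W\ge g\sqrt n$ and put
$$M_j=Wg^j,\qquad R_j=g^{j+1},\qquad L=\lfloor\log_2 n\rfloor+1 .$$
The levels $j$ range from $0$ to the least $J$ with $g^J>2\operatorname{vol}(G)$, so $J=O(1)$.

We maintain a set $Z$ of *marked* vertices, which will be part of the separator. Marks are permanent. Initially we mark the $O(\sqrt n)$ vertices of degree at least $\sqrt n$. A vertex can also be *closed* and later *released*. It is *open* if it is neither marked nor closed, and *lost* if it is marked and not closed. Only open vertices get closed, so a lost vertex stays lost.

The operation $\texttt{grow}_j(v)$ starts at an open vertex $v$. It may *fail*, in which case $v$ is lost and everything the call closed is released. Otherwise it returns a *cloud* $C\ni v$ of level $j$ and a *halo* $C^+\supseteq C$. The cloud stays closed, and the rest of the halo is released. The *exits* of either set are its edges to open vertices outside the set at the time of return.

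The call $\texttt{grow}_0(v)$ closes $v$ and returns $C=C^+=\{v\}$. A call of level $j\ge1$ collects clouds of level $j-1$, its *children*, in layers.

Layer $0$ is the result of $\texttt{grow}_{j-1}(v)$; if that call fails, so does this one. To form layer $t+1$, go through the exits of the clouds in layer $t$, and call $\texttt{grow}_{j-1}$ on each outer end that is still open. Let $U_t$ be the union of layers $0,\dots,t$. Layer $t$ is *thin* if its volume is at most $\operatorname{vol}(U_t)/g$. The first thin layer is a *checkpoint*. After each checkpoint, the next one is the first thin layer at least $gL$ layers later.

The call also has a counter $k(x)$ for every vertex $x$. It counts the children that contain $x$ in their halo but not in their cloud. The *weight* of $x$ is $2^{k(x)}$. Within a call, $\omega$ denotes the weights of its caller, or unit weights if there is no caller. The call ends as soon as one of three rules applies.

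1. The union $U$ of its children has volume at least $M_j$. Then the call *bursts*: a *marking routine* marks a set containing $v$, the set $U$ is released, and the call fails.
2. A completed layer is empty. Then it returns $C=C^+=U$.
3. Two consecutive checkpoints $t<t'$ satisfy $\operatorname{vol}(U_{t'})\le2\operatorname{vol}(U_t)$ and $\omega(U_{t'})\le2\omega(U_t)$. Then it returns $C=U_t$ and $C^+=U_{t'}$.

Joining the children along the exits at which they were started gives, recursively, a spanning tree of $U$ rooted at $v$.

**Lemma 6.** *A call of level $j$ has the following properties, where (a), (b) and (d) assume that it does not fail.*

- *(a) $\operatorname{vol}(C^+)\le2\operatorname{vol}(C)$ and $\omega(C^+)\le2\omega(C)$.*
- *(b) Each of $C$ and $C^+$ has at most $2\operatorname{vol}(C)/g^j$ exits.*
- *(c) Every leg of its tree has at most $g^j\operatorname{polylog} n\le R_j$ vertices.*
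- *(d) Let $P$ be a path with fewer than $g^j$ edges whose vertices are open when the call starts and not lost when it ends. If $P$ meets $C$, then $P\subseteq C^+$.*

*Proof.* We use induction on $j$. The case $j=0$ and property (a) are immediate. Under rule 2 there are no exits, which gives (b) and (d). Under rule 3, every exit of $C$ or $C^+$ is an exit of a child in the corresponding checkpoint layer. That layer is thin, so (b) follows.

The total weight of the vertices outside the children of a call starts at $n$ and never increases. A new child removes its own weight, and by (a) the doubling in its halo adds no more than that. In particular,
$$k(x)\le\log_2 n\quad\text{as long as $x$ is in no child.}\tag{1}$$

Each layer that is not thin multiplies the volume by more than $1/(1-1/g)$, so there are $O(g\log n)$ such layers. From one checkpoint to the next, the call ends or the volume or the weight doubles. So there are $O(\log n)$ checkpoints and $O(g\log^2 n)$ layers. A leg visits at most one child per layer and enters it at its root. This proves (c).

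For (d) we prove a claim that is used again in Section 6.

> (∗) Suppose that clouds of level $i$ are grown in layers, with counters as above. Let $P$ be a path with at most $g^i$ edges that starts in one of these clouds. Assume that, between calls, each vertex of $P$ is open or in one of the clouds. Assume also that each layer closes every open vertex of $P$ whose predecessor is in a cloud when the layer begins. Then $P$ is covered by the clouds after $L$ further layers.

Let $x\in P$ be open when a layer begins. Consider the subpath that starts just after the last closed vertex before $x$ and ends at $x$. It is open, has fewer than $g^i$ edges, and is met by this layer. By (d) on level $i$, the first cloud to meet it has $x$ in its halo. So every layer closes $x$ or increases $k(x)$, and (1) proves (∗).

Now let $P$ be as in (d), and assume rule 3 was applied. Each vertex of $P$ is reached from $C=U_t$ by at most $g$ subpaths with at most $g^{j-1}$ edges each. A child call started on $P$ cannot fail, because its start vertex would be lost. Hence (∗) applies to the subpaths in turn and gives $P\subseteq U_{t+gL}\subseteq C^+$. ∎

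Property (d) speaks only about open vertices. Nevertheless, it bounds the growth of the graph around every vertex that was ever in a cloud.

**Lemma 7.** *Let $B$ be a set of vertices that are not lost, such that $G[B]$ is connected and has diameter less than $g^i$. Suppose that $B$ meets a cloud of level $i$ returned at some earlier time. Then $\operatorname{vol}(B)<M_i$, and every vertex of $B$ has been in a cloud of each level below $i$.*

*Proof.* Let $C$ be the first cloud of level $i$ that met $B$. When its call started, every closed vertex belonged to an earlier cloud of level $i$. So $B$ was open, and Lemma 6(d) gives $B\subseteq C^+$. This halo has volume less than $M_i$ and is a union of clouds of each lower level. ∎

We next implement the calls without storing all closed vertices. The *work* of a call is the total volume of the vertices it closes, counted with repetition and including nested calls, but excluding marking routines. By Lemma 6(a) and induction, the work of a call outside the bursting calls nested in it is
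$$\text{at most } 2^j\operatorname{vol}(C)\text{ if it returns $C$,}\qquad\text{at most } 2^jM_j\text{ if it bursts.}\tag{2}$$

Let $X$ be the cloud of a call that has just ended, or the set $U$ of a call that is bursting. Put $G_X=G-(Z\setminus X)$. A *listing* of $X$ outputs its vertices one at a time. Its *width* is the largest number of edges of $G_X$ that leave a prefix.

**Lemma 8.** *Apart from the marking routines, a call takes time linear in its work. Within the same time bound we can list $X$ with width $O(gW)$, giving the tree parent of each vertex. The listing can put parents before children (forward) or children before parents (backward). All of this uses $(W+|Z|)\,g^{O(1)}$ words.*

*Proof.* The *label* of a vertex says whether it is closed and contains its counter in every active call. We store labels only for *registered* vertices. The invariant is that the following are registered:

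- the start vertices of the active calls;
- the ends of all exits of their children and of the children's halos;
- both ends of every edge between unmarked vertices with different labels.

A call $\texttt{grow}_0(v)$ first registers the unmarked neighbors of $v$. By the invariant, those not yet registered have the label of $v$. Volumes and weights are summed upward from level $0$.

Every call keeps a duplicate-free list of the currently registered vertices that it or its descendants have registered or relabeled. For each closed one it notes the layer. When the call ends, it scans this list. It resets its own counters, releases the vertices it closed outside $C$, and increments the caller's counters on $C^+\setminus C$. It finds its exits among those of its children. Finally it unregisters the vertices it registered, except for the ends of the exits of $C$ and $C^+$.

The labels have changed uniformly on $C$, uniformly on $C^+\setminus C$, and nowhere else. So the invariant is preserved. With $C=C^+=\emptyset$, the same scan undoes the call. The time is linear in the work on each of the $O(1)$ levels. By Lemma 6(b), an active call of level $j$ holds $O(M_j/g^{j-1})=O(gW)$ records.

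*Forward listing.* The calls are deterministic. We store each mark with the number of the burst that created it. A call can then be replayed by resetting a burst counter, without running any marking routine again. To list $X$, run the call once to learn its outcome, undo it, and run it again while recursively listing the children that belong to $X$. This costs a constant factor.

Consider the moment at which a prefix has just been closed. No vertex of $G_X$ is lost at that moment. An edge of $G_X$ that leaves the prefix therefore ends at an open vertex or in a child of an enclosing call. In both cases it is an exit of a child of an active call. So the width is $O(gW)$. One preliminary pass finds $Z\cap X$, after which membership in $G_X$ can be tested in constant time.

*Backward listing.* Reversing the order at most doubles the width. We reverse by saving intermediate states, as in Bennett [5]. Let $S=Wg^{O(1)}$ bound the size of a state without the marks. Cut the output into segments of volume $\Theta(S)$, the last possibly smaller. A single segment is reversed in memory. To reverse up to $g^a$ segments, run through them, save the state at $g$ evenly spaced segment boundaries, and treat the parts recursively from last to first. The recursion has constant depth and copies $O(\operatorname{vol}(X)/S)$ states. ∎

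The *simple marking routine* computes the subtree volumes of $U$ in one backward listing. It marks the vertices specified by Observation 4 for $M=M_j$ and $R=R_j$. Partial sums are needed only for unlisted parents of listed vertices, and their number is at most the width.

**Lemma 9.** *If level $j$ uses the simple marking routine, then $O(n/M_j)$ calls of level $j$ burst. Each burst marks $O(g^{2j+2})$ vertices, in time linear in the work of its call.*

*Proof.* A call closes only open vertices. So its tree avoids the marks of all earlier bursts of its level. Apply Observation 4 and Lemma 3. ∎

## 5 Coarsening a Listed Graph

We now turn a listing of small width into a small minor that still has good separators. The first tool finds separators with node costs in memory.

**Lemma 10.** *Let $F$ be an $H$-minor-free graph with $N$ nodes, positive integer costs $c$, and nonnegative integer weights. In $O(N\log 2N)$ time we can find a set $Y$ of cost $O\big(\sqrt{\sum_v c(v)^2}\big)$ such that each component of $F-Y$ has at most half of the weight.*

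*Proof.* Put $\rho=\big\lceil\sqrt{\sum_v c(v)^2}\,\big\rceil$. We first describe a subroutine. Given positive integer node lengths $\ell$, it finds a set $Y$ of cost $O(\sum_v c(v)\ell(v)/\rho)$. Any two nodes in a component of $F-Y$ are joined in $F$ by a path of total node length at most $a\rho$, where $a$ depends only on $H$.

View each edge $uv$ as a path of length $\ell(u)+\ell(v)$, and simulate the chops of Fact B with Dijkstra's algorithm. Put $v$ into $Y$ whenever a cutting threshold lies within $\ell(v)$ of its distance from the root. Then every cut edge has an end in $Y$, and every node with $\ell(v)\ge\rho$ is in $Y$. A random offset selects $v$ with probability $O(\ell(v)/\rho)$. So the best offset, which we find by sorting, gives the stated cost.

Put $K=2d+1$, $\eta=1/(4K^2)$ and $\Lambda=2aK^4$. It suffices to make every component have at most a $1-\eta$ fraction of the weight, because we can repeat this $O(1)$ times on the heaviest component. In round $i=1,\dots,K$, run the subroutine with
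$$\ell_i(v)=c(v)+\Big\lceil\Lambda\rho\sum_{i'<i}f_{i'}(v)\Big\rceil .$$
If no component is too heavy, stop. Otherwise compute a shortest-path tree in $F$ from a node of the heavy component. Let $f_i(v)$ be the probability that a node drawn according to weight lies in that component and has $v$ on its leg.

We have $\sum_v\ell_i(v)f_i(v)\le a\rho$. Consequently
$$\sum_v c(v)f_i(v)\le a\rho\qquad\text{and}\qquad\sum_v f_{i'}(v)f_i(v)\le a/\Lambda\quad(i'<i).$$
The first bound gives $\sum_v c(v)\ell_i(v)=O(\rho^2)$, so every round produces a set of cost $O(\rho)$.

Suppose that no round stops. Draw $K$ nodes independently according to weight. With probability at least $3/4$, they lie in all $K$ heavy components. By the second bound, the probability that this happens and two legs of different draws in different trees meet is at most $K^4a/\Lambda=1/2$. So some outcome satisfies the hypothesis of Lemma 2 with $D=K_{K,K}$. This is impossible, since $K^2>2dK$. ∎

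Let $Q$ be a graph whose nodes have *masses*. A *sketch* of $Q$ is obtained as follows. Choose a set of *plain* nodes, contract each component of the rest to a *meta node*, and merge some meta nodes with equal neighborhoods. Masses are added. The *rank* of a sketch is the largest degree of a meta node, but at least $1$. Volumes in a sketch refer to its own degrees.

A sketch $F$ is isomorphic to a minor of $Q$. Repeating the construction on $F$ with fewer plain nodes again gives a sketch of $Q$. If $Y$ consists of plain nodes, then each component of $Q-Y$ is represented within one component of $F-Y$.

Below, $Q$ is a minor of $G$. Each statement has a general case (a) and a case (b) in which $Q$ has treewidth $O(\log n)$.

**Corollary 11.** *Let $F$ be a sketch of rank at most $b$, and let $K$ be a node set such that $N(K)$ is plain. Let $F_K$ be the graph on $K\cup N(K)$ with the edges incident to $K$, and give its nodes weights. We can find a set of plain nodes whose removal from $F_K$ leaves only single meta nodes and components of at most half the weight. Its size and the running time are*

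- *(a) $O(\sqrt{b\operatorname{vol}(K)})$ and $O(\operatorname{vol}(K)\log(2\operatorname{vol}(K)))$;*
- *(b) $O(b\log^2n)$ and $\operatorname{vol}(K)\operatorname{polylog} n$.*

*Proof.* In case (a), apply Lemma 10 with cost $1$ for plain nodes and $\max(1,\deg v)$ for meta nodes $v$. In case (b), take a balancing bag of the tree decomposition from Fact C. In both cases, replace each chosen meta node by its neighbors. ∎

We call this operation *splitting* $K$. The next lemma shrinks a sketch. In case (a), the product of rank and volume grows by only a constant factor, apart from the nodes we insist on keeping. This is what leads to separators of optimal size.

**Lemma 12.** *Let $F$ be a sketch of volume $N$ and rank at most $b$, and let $T$ be a set of plain nodes. We can compute a sketch in which $T$ is still plain, with the following bounds.*

- *(a) For any $b'\ge\max(b,2)$: rank $O(b')$, volume $O(|T|+bN/b'+1)$ and time $O(N\log^2b')$. If $b'=O((\log\log n)^2)$, the time is $O(N)$ after a one-time preprocessing in $n^{o(1)}$ time.*
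- *(b) Rank $O(b\log^2n)$, volume $O(|T|+1)$ and time $N\operatorname{polylog} n$.*

*Proof.* We build the new set $X$ of plain nodes, starting from $X=T$. Case (a) has three steps.

*Step 1.* Apply Corollary 5 with $k=b'$, replace the chosen meta nodes by their neighbors, and add the result to $X$. This adds $O(bN/b')$ nodes. The components of $F-X$ now have volume $O(b'^4)$.

*Step 2.* While a component has volume greater than $r=2b'^2/b$, split it with the volumes of its nodes as weights, and add the chosen nodes to $X$. A single meta node has volume at most $b+1\le r$ and is never split. Splitting $K$ adds $O(\sqrt{b/\operatorname{vol}(K)})$ nodes per unit of volume. The volumes of successive split components halve, so this step adds $O(N\sqrt{b/r})=O(bN/b')$ nodes.

*Step 3.* Let $u=O(b')$ bound the number of nodes chosen in any further split, with $u\ge\max(b,d)$. Call the current components *regions*. While a region $K$ has $a>4u$ neighbors, split it with weight $1$ on $N(K)$ and $0$ elsewhere. Add the chosen nodes to $X$, and replace $K$ by its intersections with the remaining components of $F_K$.

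Consider the potential $\Phi=\sum_K\max(0,|N(K)|-3u)$. By Lemma 1 it starts at no more than $d|X|$. Single meta nodes contribute nothing. Every other new region is adjacent to at most $u$ chosen nodes and to some number $a_i\le a/2$ of other nodes, where $\sum_i a_i\le a$. The new regions therefore contribute at most
$$\sum_i\max(0,a_i-2u)\le a-4u .$$
Thus each split lowers $\Phi$ by at least $u$ and adds at most $u$ nodes. So $|X|$ grows by a constant factor.

Finally, contract the components of $F-X$ and merge all meta nodes with equal neighborhoods by radix sort. The rank is at most $4u$, and the volume is $O(|X|+1)$ by Lemma 1.

Step 2 has recursion depth $O(\log b')$. So has Step 3, because the number of neighbors drops to at most $3a/4$. This gives the time bound. If $b'=O((\log\log n)^2)$, a component from Step 1 and its incident edges can be described by $o(\log n)$ bits. We then read the result of Steps 2 and 3 from a precomputed table.

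In case (b), skip Steps 1 and 2, and use $u=O(b\log^2n)$. ∎

We apply this reduction to longer and longer intervals of a listing.

**Lemma 13.** *Let $X$ be a set of volume $V$, listed with width at most $w\ge W$ in an induced subgraph of $G$. Each listed vertex has volume at most $w$ and carries a name, and the vertices of each name form a connected set. Let $Q$ arise from $G[X]$ by contracting these sets, with their volumes as masses.*

*Let $1\le s\le g^4$ and $V\ge2sgw$. In $O(V)$ time and $wg^{O(1)}$ words we can find a set $Y$ such that every component of $Q-Y$ has mass at most $V/s$, and*

- *(a) $|Y|=O(\sqrt V)$ if $s=O(1)$;*
- *(b) $|Y|\le sg^2$ if $Q$ has treewidth $O(\log n)$.*

*Proof.* Cut the listing into *$0$-blocks* of volume between $gw$ and $2gw$. A *$t$-block* consists of $g$ consecutive $(t-1)$-blocks. The last block of each level may be smaller. Let $\tau$ be the largest level with $2g^{\tau+1}w\le V/s$.

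We maintain the edges that leave the current prefix, each with the name of its listed end. The graph of a block contains the names of its vertices, together with the edges of $Q$ that come from edges whose later end is in the block. Each name gets the mass of its vertices in the block.

The *terminals* of a block are those of its names that occur on a maintained edge at the beginning or at the end of the block. There are at most $2w$ of them. Since names describe connected sets, every name shared with a disjoint block is a terminal. Hence sketches of disjoint blocks in which shared names are plain can be glued to a sketch of their union. In each reduction below we keep the plain terminals.

To a $0$-block, apply Lemma 12(a) three times, with $b'$ equal to $\lceil(\log\log n)^2\rceil$, $\lceil\log^2n\rceil$ and $g$. The first application takes linear time. Each later one is paid for by the reduction in volume achieved before it. So in $O(gw)$ time we get a sketch of volume $O(w)$ and rank $O(g)$.

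For a $t$-block with $1\le t\le\tau$, glue the sketches of its parts and apply Lemma 12 once, in case (a) with $b'=g^{t+1}$. This takes $gw\operatorname{polylog} n$ time and restores volume $O(w)$. The rank becomes $O(g^{t+1})$ in case (a), and $g\operatorname{polylog} n$ in case (b). There are $O(1)$ levels, so the total time is $O(V)$.

Now glue the sketches of the $O(sg)$ blocks of level $\tau$. The result has volume $O(V/g^{\tau+1})=O(sgw)$. Each meta node comes from one block and so has mass at most $V/s$. Split the components of mass greater than $V/s$, with masses as weights, until none is left. This needs $O(s\log 2s)$ splits and $O(V)$ time. Each split chooses $O(\sqrt V)$ nodes in case (a), and $g\operatorname{polylog} n$ nodes in case (b). ∎

## 6 Applications: Planar Separators

In this section $H$ is an apex graph. The simple routine marks about $R_j^2$ vertices per burst, and we now lower this to about $R_j$.

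The idea is to cut the abandoned tree and a margin around it into light parts, using few legs. A later leg then needs many steps to get from the tails in one part to the tails in another. The margin must include vertices that are currently closed, because they may be released later. Lemma 7 allows us to explore them without causing new bursts.

**Lemma 14.** *Let $H$ be an apex graph and $j\ge8$. There is a marking routine for level $j$ under which $O(n/M_j)$ calls of that level burst. It marks $O(g^{j+7})$ vertices per burst, takes time linear in the work of the bursting call, and uses $(W+|Z|)g^{O(1)}$ words.*

*Proof.* Suppose that $\texttt{grow}_j(v)$ bursts with the set $U$. We perform an *auxiliary run* in $G_U$. It has its own labels, all vertices of $G_U$ are open at its start, and rule 1 is disabled. Lemma 6 remains valid. Its labels also record membership in $U$. To initialize this bit, we list $U$ and register $v$ and the ends of the $O(gW)$ edges of $G_U$ that leave $U$.

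*Phase 1.* Starting at $v$, grow clouds of level $j-2$ in layers, following only exits that end in $U$. Stop as soon as their union $U'$ has volume at least $M_j$. Applying (∗) along the legs of $U$ shows that $U$ would be covered after $g^2\operatorname{polylog} n$ layers. So the phase stops by then.

*Phase 2.* Let $\widehat U$ be the union of the halos from Phase 1. Its open vertices are exactly those with a positive counter. From now on, ignore all vertices outside $\widehat U$. Grow $L$ more layers, the first one from the exits of all clouds grown so far. Let $U''$ be the union of the clouds of both phases. We claim:
$$\text{every path in $G_U$ with fewer than $g^{j-2}$ edges that meets $U'$ lies in $U''$.}\tag{3}$$
Lemma 6(d), applied to the first cloud that meets the path, places the path in $\widehat U$. Then (∗) places it in $U''$.

*Resources.* No auxiliary call fails. By Lemma 6(c) and induction, an auxiliary call of level $i$ closes only vertices within distance $g^i\operatorname{polylog} n$ of its start. So each auxiliary call of level $j-2$ stays in a ball of $G_U$ of radius $g^{j-2}\operatorname{polylog} n$ around a vertex of $U$.

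No vertex of $G_U$ is lost in the main run, and $U$ is a union of clouds of level $j-1$. By Lemma 7, this ball has volume less than $M_{j-1}$, and its vertices have been in clouds of the main run on all lower levels. We can therefore apply Lemma 7 also around the start of each nested call. It follows that every auxiliary call of level $i$ stays in a set of volume less than $M_{i+1}$.

Thus $\operatorname{vol}(U')\le2M_j$ and $\operatorname{vol}(U'')\le\operatorname{vol}(\widehat U)\le4M_j$, and the auxiliary run has work $O(M_j)$. It holds $O(g^2W)$ records per level. The proof of Lemma 8 lists $U''$ in either direction with width $O(g^2W)$ in $G_U$. Here the edges to ignored vertices are exits of halos from Phase 1, so they obey the same bound.

*The marks.* The auxiliary run spans $U''$ by a tree rooted at $v$. Its legs have at most $g^j\operatorname{polylog} n\le R_j$ vertices, and $U'$ is a subtree containing the root.

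Partition this tree into heavy paths during a backward listing. A leaf takes itself as its name, and every other vertex takes the name of a child with the largest subtree. Each leg meets $O(\log n)$ heavy paths. So the graph $Q$ obtained from $G[U'']$ by contracting these paths has radius $O(\log n)$. By Fact C it has treewidth $O(\log n)$.

Apply Lemma 13(b) with $s=g^4$ and $w=O(g^2W)$. Its volume condition holds because $j\ge8$. We get at most $g^6$ heavy paths. In a second backward listing, mark $v$ and the legs of the leaves that name these paths. The marked subtree $Z'$ has $O(g^{j+7})$ vertices, and every component of $G[U'']-Z'$ has volume at most $4M_j/g^4$.

*The number of bursts.* Apply Lemma 3 to the trees on the sets $U'$, with the subtrees $Z'\cap U'$. Each vertex of a later tree is unmarked at the later burst, or was open at some time during the later call. So a later tree avoids everything marked up to the end of the present burst. This gives condition 1.

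A later leg therefore lies in $G_U-Z'$. Cut it into at most $g^3$ paths of at most $g^{j-2}$ vertices each. By (3), such a path and all the tails it meets lie in one component of $G[U'']-Z'$. Hence the vertices whose tails meet the leg have volume at most $4M_j/g\le\gamma M_j$. This is condition 2. ∎

We can now prove the main result.

**Theorem 15.** *Fix an apex graph $H$, $\alpha\in(0,1)$ and $\varepsilon>0$. Given an $H$-minor-free graph $G$, for example a planar graph without an embedding, we can compute a set of $O(\sqrt n)$ vertices in $O(n)$ time and $O(n^{1/2+\varepsilon})$ bits. The set is an $\alpha$-separator with probability at least $1-2^{-\sqrt n}$.*

*Proof.* Put $W=\lceil\sqrt n\,\rceil g^9$. Use the simple marking routine on levels $j\le7$ and Lemma 14 on all higher levels. The number of marks is at most
$$O(\sqrt n)+\sum_{j\le7}O\Big(\frac{n\,g^{2j+2}}{Wg^j}\Big)+\sum_{8\le j\le J}O\Big(\frac{n\,g^{j+7}}{Wg^j}\Big)=O(\sqrt n),$$
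no matter which start vertices are used.

Draw a list $A$ of $\lceil c\sqrt n\log n\rceil$ independent uniform vertices, for a large constant $c$. While $A$ contains a vertex $v$ that is neither marked nor crossed out, call $\texttt{grow}_J(v)$. If the call returns a cloud $C$, do the following.

1. List $C$ and cross out its vertices in $A$.
2. If $|C|>\alpha n$, apply Lemma 13(a) to $C$, with every vertex as its own name and a constant $s\ge\operatorname{vol}(G)/(\alpha n)$. Store the resulting set $Y$.
3. Release $C$.

Finally, output $Z$ together with all stored sets $Y$.

By Lemma 6(b) and the choice of $J$, a cloud of level $J$ has no exits. So $C\setminus Z$ is a union of components of $G-Z$, and later calls never enter it. The clouds of level $J$ are therefore disjoint. In particular, fewer than $1/\alpha$ sets $Y$ are stored, and the output has size $O(\sqrt n)$.

By (2), the total work is $O(n)$ for the clouds of level $J$, plus $O(n/M_j)\cdot O(M_j)$ for the bursts of each level $j$. Each unit of work belongs to $O(1)$ calls, so the marking routines also take $O(n)$ time in total. The space is $Wg^{O(1)}$ words. For sufficiently small $\delta$, this is $O(n^{1/2+\varepsilon})$ bits and the volume condition of Lemma 13 holds in step 2.

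Consider a component of the final graph $G-Z$ with more than $\alpha n$ vertices. If it contains a vertex of $A$, then it lies in a cloud that was split in step 2. So the output is an $\alpha$-separator unless $A$ misses such a component. There are $n^{O(\sqrt n)}$ possible sets $Z$, and each leaves fewer than $1/\alpha$ large components. Each fixed large component is missed with probability at most $(1-\alpha)^{|A|}$. For large $c$, a union bound gives error probability at most $2^{-\sqrt n}$. ∎

## 7 Generalizing to $H$-Minor-Free Graphs

The assumption that $H$ is an apex graph was used only in Lemma 14. Without it we use the simple routine on all levels and allow more memory.

**Theorem 16.** *For every fixed graph $H$, Theorem 15 holds with $O(n^{3/4+\varepsilon})$ bits in place of $O(n^{1/2+\varepsilon})$ bits.*

*Proof.* Put $W=\lceil n^{3/4}\rceil g$. A call of level $j$ can burst only if $M_j\le\operatorname{vol}(G)$, and then $g^j=O(n/W)$. By Lemma 9, the number of marks made on this level is
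$$O\big(ng^{j+2}/W\big)=O\big(n^2g^2/W^2\big)=O(\sqrt n).$$
The rest of the proof of Theorem 15 is unchanged. ∎

Randomness serves only to find a vertex in each large component of $G-Z$. In several settings this can be done deterministically.

**Corollary 17.** *An $\alpha$-separator of size $O(\sqrt n)$ can be computed deterministically in $O(n)$ time*

1. *for every $H$-minor-free graph, using $\beta n$ bits for any fixed $\beta>0$;*
2. *for connected $H$-minor-free graphs of bounded degree, within the space of Theorem 16, or of Theorem 15 if $H$ is an apex graph;*
3. *for connected planar graphs of arbitrary degree, using $O(n^{1/2+\varepsilon})$ bits, if the adjacency arrays follow the cyclic orders of an embedding and have cross pointers.*

*Proof.* For 1, let $A$ run through $O(1/\beta)$ intervals of at most $\beta n/2$ vertex numbers, using one bit per vertex of the current interval. Keep the marks from one interval to the next. Each interval takes $O(n)$ time and contributes $O(1)$ sets $Y$.

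For 2, start with one arbitrary vertex in $A$. After each call of level $J$, and before crossing out, add the neighbors of all new marks. The new marks lie in the component in which the call started, so their unmarked neighbors lie in no earlier cloud of level $J$. These clouds therefore remain disjoint. The list has size $O(\sqrt n)$ and meets every component of $G-Z$.

For 3, replace each vertex by a path with one vertex per incident edge, in the order of the embedding. The new graph is connected and planar, has maximum degree three, and has at most $6n$ vertices. Its adjacency arrays can be simulated in constant time per access. Apply part 2 with $\alpha/6$, and output the original vertices whose paths meet the separator. ∎

Writing down $\Theta(\sqrt n)$ vertex names takes $\Theta(\sqrt n\log n)$ bits, so the memory in Theorem 15 is within a factor $n^\varepsilon$ of the size of the answer. We prove no lower bound for algorithms with write-only output. Two further questions remain open: whether the exponent $1/2+\varepsilon$ can be reached for every excluded minor, and whether deterministic linear time is possible with $o(n)$ bits on all planar graphs.
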